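\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\WF{\mathrm{WF}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\past{\mathrm{past}}
\newcommand\Xt{\tilde X}
\newcommand\Pinv{\tilde P_{\sigma,\past}^{-1}}
\newcommand\St{\cS_{\tilde X,\past}}
\newcommand\Sz{\cS_{X_0,\past}}
\newcommand\Szh{\hat\cS_{X_0,\past}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
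\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Light cones and scattering matrices]{Light cones and scattering
matrices on linked asymptotically hyperbolic and de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem that the scattering operator of
two asymptotically hyperbolic spaces linked by an asymptotically de
Sitter space factors through those of the three pieces, and is an
elliptic Fourier integral operator. We apply Hadamard's construction to
the light cones of boundary points, which are smooth hypersurfaces in
the linked space.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Vasy:Kerr} Vasy continued the spectral family of an even
asymptotically hyperbolic Laplacian through the conformal boundary,
where it turns into a Klein--Gordon operator of de Sitter type. In
\cite{Vasy:Linked} he studied the closed manifold formed by two
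hyperbolic caps and a de Sitter belt, which is the structure found at
infinity in asymptotically Minkowski spaces \cite{BVW}, and described
its scattering operator. The purpose of this paper is to give a simpler
proof of that description.

We recall the setting. Let $\Xt$ be a closed manifold of dimension
$n=d+1\geq 2$. Let $\mu\in\CI(\Xt)$ vanish simply on $Y_+\cup Y_-$, with
$\{\mu>0\}=X_+\cup X_-$ and $\{\mu<0\}=X_0$, where $\pa X_\pm=Y_\pm$ and
$\pa X_0=Y_+\cup Y_-$. Put $x=|\mu|^{1/2}$. The caps $X_\pm$ carry
Riemannian metrics $g_\pm$, and $X_0$ carries a Lorentzian metric $g_0$.
In collars $(-\ep,\ep)_\mu\times Y_\pm$ these are
$$
g_\pm=\frac{dx^2+h(x^2)}{x^2},\qquad g_0=\frac{dx^2-h(-x^2)}{x^2},
$$
with $h(\mu)$ a smooth family of Riemannian metrics on $Y_\pm$. Every
null-geodesic of $X_0$ is assumed to have one end at $Y_+$ and the other
at $Y_-$. Then $X_0$ is globally hyperbolic, and the level sets of $\mu$
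in either collar are Cauchy hypersurfaces; see
\cite[Section~1]{Vasy:dS}. The {\em global operator} is
\begin{equation}\label{eq:P-def}
\tilde P_\sigma=x^{\imath\sigma-d/2-2}\,L_\sigma\,x^{-\imath\sigma+d/2},
\qquad
L_\sigma=\begin{cases}-\Delta_{g_\pm}+\sigma^2+d^2/4&\text{on }X_\pm,\\
\square_{g_0}-\sigma^2-d^2/4&\text{on }X_0,\end{cases}
\end{equation}
where $\Delta$ and $\square$ both stand for
$-\operatorname{div}\operatorname{grad}$. It has smooth coefficients on
$\Xt$.

The non-zero null covectors over $X_0$ form two halves $C^\pm$, according
to their time orientation. We label them so that on $C^\pm$ the
coefficient of $d\mu$ has sign $\pm$ near $Y_+$; it then has sign $\mp$
near $Y_-$. Since $x^2g_0$ is smooth up to the boundary in the
coordinate $x$, the tangential part of a null-bicharacteristic has a
limit at each end. Following the bicharacteristics in $C^\pm$ gives
homogeneous canonical transformations
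$$
\kappa^\pm:T^*Y_+\setminus o\to T^*Y_-\setminus o.
$$
A Fourier integral operator {\em associated to the null-geodesic flow}
is a sum of classical Fourier integral operators associated to the
graphs of $\kappa^+$ and $\kappa^-$.

There are four scattering operators, whose definitions are recalled in
Definition~\ref{def:S}:
\begin{equation*}\begin{aligned}
&\St(\sigma),\ \Sz(\sigma):\CI(Y_+)^2\to\CI(Y_-)^2,\\
&\cS_{X_\pm}(\pm\sigma):\CI(Y_\pm)\to\CI(Y_\pm).
\end{aligned}\end{equation*}
Let $\Delta'_{Y_\pm}$ be the Laplacian of $h(0)$ on $Y_\pm$ plus the
orthogonal projection to its nullspace. Put
$$
M=\begin{bmatrix}e^{-\pi\sigma}&e^{\pi\sigma}\\1&1\end{bmatrix},\qquad
c_\sigma=4^{\imath\sigma}\,\frac{\Gamma(\imath\sigma)}{\Gamma(-\imath\sigma)},
$$
and renormalize the de Sitter scattering operator by
\begin{equation}\label{eq:renorm}
\Szh(\sigma)=\big(\Id\oplus c_\sigma^{-1}(\Delta'_{Y_-})^{\imath\sigma}\big)\,
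\Sz(\sigma)\,\big(\Id\oplus c_\sigma(\Delta'_{Y_+})^{-\imath\sigma}\big).
\end{equation}

\begin{thm}\label{thm:main}
(See Theorems~\ref{thm:factor} and \ref{thm:FIO} and
Corollary~\ref{cor:symbol}.) Suppose that $\sigma\notin\imath\ZZ$ is not
a pole of the backward inverse $\Pinv$. Then
\begin{equation}\label{eq:factor}
\St(\sigma)=M^{-1}\begin{bmatrix}\Id&0\\0&\cS_{X_-}(-\sigma)\end{bmatrix}
\Sz(\sigma)\begin{bmatrix}\Id&0\\0&\cS_{X_+}(\sigma)\end{bmatrix}M.
\end{equation}
Moreover, $\St(\sigma)$ is an elliptic Fourier integral operator of order
$0$ associated to the null-geodesic flow. More precisely, modulo a
smoothing operator it equals
\begin{equation}\label{eq:antidiag}
F=\begin{bmatrix}0&F^-\\F^+&0\end{bmatrix},
\end{equation}
with $F^\pm$ elliptic of order $0$ and associated to $\kappa^\pm$. Its
principal symbol is that of $M^{-1}\Szh(\sigma)M$.
\end{thm}

This is \cite[Theorem~1.1]{Vasy:Linked}, with the additional information
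\eqref{eq:antidiag}, and with the constant $c_\sigma$ made explicit in
the statement about the symbol.\footnote{We refer to the March 2013 arXiv
version of \cite{Vasy:Linked}. The constant occurs in the proof there,
but is left out of the statement of Corollary~4.14. It is needed; see
Remark~\ref{rem:constant}.}

In \cite{Vasy:Linked} the Fourier integral statement is deduced from
\eqref{eq:factor} and two substantial theorems. The first, due to Joshi
and S\'a Barreto \cite{JSB}, says that $\cS_{X_\pm}$ are
pseudodifferential; it rests on the Mazzeo--Melrose construction of the
resolvent \cite{MM}. The second \cite{Vasy:dS} says that $\Sz$ is a
Fourier integral operator; it is proved by a parametrix construction on a
blow-up of $\overline{X_0}\times Y_+$, with a degenerate model problem on
the front face. We use neither theorem, and no blow-up. The reason is
that the light cone of a point $y'\in Y_\pm$, roughly $x=|y-y'|$, has no
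vertex in the smooth structure of $\Xt$: it is the paraboloid
$\mu+|y-y'|^2=0$. Thus the Poisson kernel is, modulo a smooth term, an
ordinary conormal distribution. Its amplitude is found by solving
equations $(w\cdot\pa_w+k)\alpha=f$, and the one kernel serves on both
sides of $Y_\pm$. In particular the proof is intrinsic to $\Xt$, which
was mentioned as work in progress in \cite{Vasy:Linked}.

Apart from textbook material, the only analytic input is the mapping
property \eqref{eq:G} of $\Pinv$, from \cite{Vasy:Kerr,BVW}. This is what
is used in \cite{Vasy:Linked} to define $\St(\sigma)$ in the first place.

Several ideas come from earlier work. The derivation of
\eqref{eq:factor} by matching coefficients is that of
\cite{Vasy:Linked}. The transport equations are Hadamard's
\cite{Hadamard}. Reading off a scattering matrix from a parametrix for
the Poisson operator is the method of Melrose and Zworski \cite{MZ}, and
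\cite{Vasy:dS} already uses distributions conormal to the light cone, on
the blown-up space. Haber \cite{Haber} found a smooth microlocal normal
form at Lagrangian radial sets such as $N^*Y_\pm$. Vasy and Wrochna
\cite{VW} used the fact that the two pieces of asymptotic data
correspond to the two halves of the characteristic set.

Section~\ref{sec:model} describes the Minkowski model, for motivation
only. In Section~\ref{sec:data} we define the four scattering operators
and prove \eqref{eq:factor}. The Poisson kernel is constructed in
Section~\ref{sec:cone}, and the proof is completed in
Section~\ref{sec:FIO}. Throughout, $\nu=\imath\sigma\notin\ZZ$ and
$P=P_\nu=\tilde P_\sigma$.

\section{Minkowski space and plane waves}\label{sec:model}
Give $\RR^{n+1}$ the metric
$\tilde g=dz_{n+1}^2-dz_1^2-\ldots-dz_n^2$. Here $\Xt$ is the space of
rays from the origin, and solutions of $Pu=0$ correspond to solutions of
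the wave equation which are homogeneous of degree $\lambda=\nu-d/2$.
Among these are the plane waves $(2\tilde g(z,\theta)\pm\imath 0)^\lambda$
with $\theta$ null; cf.\ \cite{BM}. On the transversal $z_{n+1}+z_n=1$
use the coordinates $\mu=\tilde g(z,z)$ and $y=(z_1,\ldots,z_d)$, in
which $h$ is Euclidean. If $\theta$ is the point $(0,y')$, the plane
waves become
\begin{equation}\label{eq:model}
(\mu+|y-y'|^2\pm\imath 0)^{\nu-d/2}.
\end{equation}
For $\mu>0$ this is the Poisson kernel of hyperbolic space, up to a
constant and a power of $x$. For $\mu<0$ it is a wave carried by the
light cone of $y'$. Replacing $z$ by $-z$ multiplies \eqref{eq:model} by
$e^{\pm\imath\pi\lambda}$ and exchanges $+\imath0$ with $-\imath0$, which
accounts for the shape of \eqref{eq:antidiag}. We shall see that
\eqref{eq:model} is the leading term of the Poisson kernel in general.

\section{The global operator and its boundary data}\label{sec:data}
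Let $Y$ denote either of $Y_\pm$. Substituting the metrics into
\eqref{eq:P-def} gives, on both sides of $Y$,
\begin{equation}\label{eq:P}
P_\nu=4\mu\pa_\mu^2+4(1-\nu)\pa_\mu+\gamma\,(4\mu\pa_\mu+d-2\nu)
-\Delta_{h(\mu)},\qquad\gamma=\pa_\mu\log\sqrt{\det h}.
\end{equation}
Since $L_\sigma=L_{-\sigma}$ is its own transpose, \eqref{eq:P-def} also
shows that $P_\nu|\mu|^\nu=|\mu|^\nu P_{-\nu}$ away from $Y_\pm$, and
that $P_{-\nu}$ is the transpose of $P_\nu$ with respect to the smooth
positive density $x^{n+1}|dg|$ on $\Xt$.

Let $\mu_>^\nu$, resp.\ $\mu_<^\nu$, be the usual analytic family of
distributions equal to $|\mu|^\nu$ in $\mu>0$, resp.\ $\mu<0$, and to $0$
on the other side. Thus
$(\mu\pm\imath0)^\nu=\mu_>^\nu+e^{\mp\pi\sigma}\mu_<^\nu$. Let $\cA$ be
the space of distributions
\begin{equation}\label{eq:A}
u=a^+(\mu+\imath0)^\nu+a^-(\mu-\imath0)^\nu+a^0
=a^<\mu_<^\nu+a^>\mu_>^\nu+a^0
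\end{equation}
with coefficients in $\CI(\Xt)$. The two sets of coefficients are related
by
\begin{equation}\label{eq:M}
\begin{bmatrix}a^<\\a^>\end{bmatrix}=M\begin{bmatrix}a^+\\a^-\end{bmatrix},
\end{equation}
and $M$ is invertible as $\nu\notin\ZZ$. For the same reason, the
restriction of $u$ to either side of $Y$ determines the Taylor series at
$Y$ of the two coefficients visible on that side. By analytic
continuation from $\re\nu\gg0$,
\begin{equation}\label{eq:Pu}
P_\nu u=(P_{-\nu}a^<)\mu_<^\nu+(P_{-\nu}a^>)\mu_>^\nu+P_\nu a^0.
\end{equation}

Call a function {\em flat} if it vanishes to infinite order at $Y$. By
\eqref{eq:P},
$$
P_{\pm\nu}(\mu^jb(y))=4j(j\mp\nu)\mu^{j-1}b+O(\mu^j),
$$
and $j(j\mp\nu)\neq0$ for $j\geq1$. Hence, using Borel's lemma, each
$b\in\CI(Y)$ has a smooth extension $a$ with $P_{\pm\nu}a$ flat, and the
Taylor series of $a$ is unique. Together with \eqref{eq:Pu} this shows
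that {\em if $Pu=0$ on one side of $Y$, then a coefficient visible on
that side which vanishes at $Y$ is flat}.

We now recall the hypothesis on $\sigma$. Let $s$ be a variable Sobolev
order which is monotone along the bicharacteristics and constant near
$N^*Y_\pm$, with $s>1/2-\im\sigma$ at $N^*Y_+$ and $s<1/2-\im\sigma$ at
$N^*Y_-$. Then $\Pinv$ is the inverse of
$$
P:\{u\in H^s:\ Pu\in H^{s-1}\}\to H^{s-1}.
$$
If $\sigma\notin\imath\ZZ$ is not a pole and $f\in\CI(\Xt)$, then
$\Pinv f$ is smooth away from $Y_-$ and has the form \eqref{eq:A}; see
\cite{Vasy:Kerr} and \cite[Section~5 and Corollary~6.9]{BVW}.\footnote{The
sign of $\sigma$ is reversed in \cite{BVW}.} Conversely, elements of
$\cA$ which are smooth near $Y_+$ lie in $H^s$. Writing $G=\Pinv$, we
therefore have:
\begin{equation}\label{eq:G}
\begin{gathered}
\text{for }f\in\CI(\Xt),\ u=Gf\text{ is the unique element of }\cA\\
\text{which is smooth near }Y_+\text{ and solves }Pu=f.
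\end{gathered}
\end{equation}

\begin{Def}\label{def:S}
For each region $Z$ below, consider solutions of $Pu=0$ on $Z$ which are
restrictions of elements of $\cA$. The scattering operator maps the data
of such a solution to its output:
$$
\begin{array}{c|c|c|c}
Z&\text{data}&\text{output}&\text{operator}\\ \hline
\Xt&(a^+,a^-)|_{Y_+}&(a^+,a^-)|_{Y_-}&\St(\sigma)\\
X_+&a^>|_{Y_+}&a^0|_{Y_+}&\cS_{X_+}(\sigma)\\
X_0&(a^<,a^0)|_{Y_+}&(a^<,a^0)|_{Y_-}&\Sz(\sigma)\\
X_-&a^0|_{Y_-}&a^>|_{Y_-}&\cS_{X_-}(-\sigma)
\end{array}
$$
\end{Def}

On each of the three pieces, multiplication by $x^{-\nu+d/2}$ turns $u$
into a solution of $L_\sigma v=0$ of the form
$x^{d/2+\imath\sigma}a+x^{d/2-\imath\sigma}a^0$, with $a=a^>$ or $a^<$.
So these are the operators of \cite{Vasy:Linked}. That they are well
defined is a consequence of \eqref{eq:G}:

\begin{prop}\label{prop:wellposed}
Each of the four problems has exactly one solution for any smooth data,
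and the four scattering operators are continuous on $\CI$. The maps
sending $f\in\CI(\Xt)$ to the boundary values of the coefficients of $Gf$
are also continuous.
\end{prop}

\begin{proof}
For uniqueness, suppose the data vanish, so the corresponding
coefficients are flat.

On $\Xt$, $u$ is then smooth near $Y_+$, so $u=0$ by \eqref{eq:G}.

On $X_-$ we can write $u=a\mu^\nu$ with $a$ smooth and $P_{-\nu}a=0$ on
$X_-$. By \eqref{eq:Pu} the extension $a\mu_>^\nu$, supported in
$\overline{X_-}$, is a global solution. It vanishes by \eqref{eq:G}.

On $X_+$, $u$ is smooth up to $Y_+$. The distribution $v=u\mu_>^{-\nu}$,
supported in $\overline{X_+}$, solves $P_{-\nu}v=0$ on $\Xt$, by
\eqref{eq:Pu} with $-\nu$ in place of $\nu$. For $f\in\CI(\Xt)$, $Gf$ is
smooth near $\overline{X_+}$, so
$\langle v,f\rangle=\langle P_{-\nu}v,Gf\rangle=0$. Thus $u=0$.

On $X_0$, $u$ is flat at $Y_+$, and near $Y_+$ the equation has the form
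$\pa_x^2u+\Delta_hu=O(x^{-1})\pa_xu+O(1)u$. The energy
$$
\mathcal E(x)=\int_{Y_+}\big(|\pa_xu|^2+|d_yu|_h^2+|u|^2\big)\,dh
$$
therefore satisfies $\mathcal E'\leq C\mathcal E/x$. So
$x^{-C}\mathcal E$ is non-increasing, and it tends to $0$ as $x\to0$.
Hence $u=0$ near $Y_+$, and then on $X_0$ by global hyperbolicity.

For existence, choose $v\in\cA$ with the given data such that $Pv$ is
smooth and flat at $Y_+\cup Y_-$. Let $f\in\CI(\Xt)$ equal $Pv$ on $Z$
and $0$ elsewhere. Then $v-Gf$ solves the equation on $Z$, and it remains
to see that the data of $Gf$ on $Z$ vanish. For $Z=\Xt$ or $X_+$ this
holds because $Gf$ is smooth near $Y_+$. For $Z=X_0$ or $X_-$, uniqueness
on $X_+$ gives $Gf=0$ on $X_+$, so its data on $X_0$ vanish. For $Z=X_-$,
uniqueness on $X_0$ then gives $Gf=0$ on $X_0$, so its coefficient $a^0$
vanishes at $Y_-$.

Finally, $\cA$ and its restrictions to the three pieces are Fr\'echet
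spaces, as quotients of $\CI(\Xt)^3$, and the boundary values of the
coefficients are continuous on them. The solution operators and
$G:\CI(\Xt)\to\cA$ have closed graphs, so they are continuous.
\end{proof}

\begin{thm}\label{thm:factor}
The factorization \eqref{eq:factor} holds.
\end{thm}

\begin{proof}
Let $u$ be the global solution with data $b$. By \eqref{eq:M},
$(a^<,a^>)|_{Y_+}=Mb$. Restrict $u$ to $X_+$, $X_0$ and $X_-$ in turn. By
Definition~\ref{def:S}, the three middle factors of \eqref{eq:factor} act
as
$$
(a^<,a^>)|_{Y_+}\mapsto(a^<,a^0)|_{Y_+}\mapsto(a^<,a^0)|_{Y_-}
\mapsto(a^<,a^>)|_{Y_-}.
$$
The last pair is $M\St(\sigma)b$, again by \eqref{eq:M}.
\end{proof}

\section{Light cones and the Poisson kernel}\label{sec:cone}
In this section we work in the collar of $Y=Y_+$ or $Y_-$, shrinking
$\ep$ as needed. Write covectors as $\xi\,d\mu+\eta\,dy$, and let
$$
p=4\mu\xi^2+|\eta|^2_{h(\mu)},
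$$
with $p(\cdot,\cdot)$ the associated bilinear form. Thus $-p$ is the
principal symbol of $P$, and in $\mu<0$ it is the dual metric of
$\hat g=x^2g_0=dx^2-h(-x^2)$. Lengths on $Y$ refer to $h(0)$, and $d$
without a subscript, applied to a function, acts in $(\mu,y)$ with $y'$
fixed.

\begin{lemma}\label{lemma:cone}
Near the diagonal of $Y\times Y$ there is a smooth map
$(y,y')\mapsto w\in T_{y'}Y$, with $w=y-y'+O(|y-y'|^2)$, which has the
following properties. Put
$$
\Phi=\mu+|w|^2,
$$
and use $w$ as the coordinate on the hypersurface $\{\Phi=0\}$, for fixed
$y'$. Then the null-geodesics ending at $y'$ are the curves in this
hypersurface along which $w$ traverses a ray from $0$. Further,
\begin{equation}\label{eq:eikonal}
p(d\Phi)=q\Phi,\qquad
p(d\Phi,df)=2w\cdot\pa_wf\ \text{ on }\{\Phi=0\},
\end{equation}
for all smooth $f$, where $q$ is smooth and equals $4$ at $w=0$.
\end{lemma}

\begin{proof}
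The metric $\hat g$ is smooth for $x$ of either sign, and is invariant
under $x\mapsto-x$. By Whitney's theorem on even functions
\cite{Whitney}, its exponential map at $(0,y')$ has the form
$$
(t,v)\mapsto\big(t\,\phi(t^2,v),\ \beta(t^2,v)\big),
$$
with $\phi$ and $\beta$ smooth, also in $y'$. At the origin, $\phi=1$ and
$\pa_v\beta=\Id$. The light cone in $x\geq0$ is the image of $t=|v|$. Set
$$
y=\beta(|v|^2,v),\qquad w=\phi(|v|^2,v)\,v.
$$
Both are local diffeomorphisms in $v$ with differential $\Id$ at $0$, and
the second preserves rays. This defines $w(y,y')$. The cone is $x=|w|$,
that is, $\Phi=0$.

By the Gauss lemma, the cone is null where $w\neq0$, and its normal is
tangent to the generators. So there $p(d\Phi)=0$, and
$f\mapsto p(d\Phi,df)$ is a multiple of $w\cdot\pa_w$. Taking $f=\mu$,
which is $-|w|^2$ on the cone, we have $p(d\Phi,d\mu)=4\mu$ and
$w\cdot\pa_w\mu=2\mu$, so the multiple is $2$. Both identities persist at
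$w=0$ by continuity. As $\pa_\mu\Phi=1$, the quotient $q=p(d\Phi)/\Phi$
is smooth. At $w=0$ we have $p(d\Phi)=4\mu$ and $\Phi=\mu$, so $q=4$.
\end{proof}

\begin{prop}\label{prop:K}
There are operators $K^\pm:\CI(Y)\to\cD'((-\ep,\ep)\times Y)$, whose
kernels are smooth in $\mu>0$, with the following properties.
\begin{enumerate}
\item $PK^\pm$ has a smooth kernel.
\item For $b\in\CI(Y)$, $K^\pm b=a(\mu\pm\imath0)^\nu+a^0$ with $a$ and
$a^0$ smooth, $a|_Y=b$ and $a^0|_Y=T^\pm b$. Here $T^\pm$ is a classical
pseudodifferential operator with principal symbol
$c_\sigma|\eta|^{-2\nu}$.
\item In $\mu<0$, $K^\pm$ acts on all $b\in\cD'(Y)$, and
$\WF(K^\pm b)\subset\{p=0,\ \pm\xi>0\}$. For $0<\delta<\ep$, the map
$b\mapsto K^\pm b|_{\mu=-\delta}$ is an elliptic classical Fourier
integral operator of order $-\nu-1/2$. It is associated to the flow from
$Y$ to $\{\mu=-\delta\}$ along the bicharacteristics with $\pm\xi>0$.
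\end{enumerate}
\end{prop}

\begin{proof}
It suffices to construct $K=K^+$, since we can take for $K^-$ the complex
conjugate of the operator $K^+$ belonging to $\bar\nu$. Fix
$\chi\in\CI(\RR)$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$, and put
$$
E_\lambda(t)=\int_0^\infty e^{\imath t\xi}\,\xi^{-\lambda-1}\chi(\xi)\,d\xi.
$$
This is smooth for $t\neq0$, and is $\mathcal C^N$ if $\re\lambda>N$.
With $\equiv$ denoting equality modulo smooth functions,
\begin{equation}\label{eq:E}\begin{gathered}
E_\lambda'=\imath E_{\lambda-1},\qquad tE_\lambda'\equiv\lambda E_\lambda,\\
E_\lambda\equiv\Gamma(-\lambda)e^{-\imath\pi\lambda/2}(t+\imath0)^\lambda
\quad\text{if }\lambda\notin\ZZ.
\end{gathered}\end{equation}

{\em Proof of (i).} For a smooth function $\alpha(y,y')$,
$$
P\big(\alpha E_\lambda(\Phi)\big)=\alpha\,p(d\Phi)E_\lambda''
+\big(2p(d\Phi,d\alpha)+\alpha(P\Phi-\Phi P1)\big)E_\lambda'
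+(P\alpha)E_\lambda.
$$
By \eqref{eq:E}, multiplication by $\Phi$ takes $E_\lambda''$ to
$(\lambda-1)E_\lambda'$, and $E_\lambda'$ to $\lambda E_\lambda$, modulo
smooth terms. So \eqref{eq:eikonal} gives
\begin{equation}\label{eq:transport}
P\big(\alpha E_\lambda(\Phi)\big)\equiv
4\imath\,\big((w\cdot\pa_w+m_\lambda)\alpha\big)\,E_{\lambda-1}(\Phi)
+rE_\lambda(\Phi),
\end{equation}
with $r$ smooth and $4m_\lambda=((\lambda-1)q+P\Phi)|_{\Phi=0}$. At
$w=0$, $\mu=0$, we have $P\Phi=4(1-\nu)+2d$ by \eqref{eq:P}. Hence
$$
m_\lambda|_{w=0}=\lambda-\lambda_0,\qquad\lambda_0=\nu-d/2.
$$

For $\lambda=\lambda_0+k$, the smooth function
$\ell(w)=\int_0^1(m_\lambda(\tau w)-k)\,d\tau/\tau$ satisfies
$$
w\cdot\pa_w+m_\lambda=e^{-\ell}(w\cdot\pa_w+k)e^{\ell}.
$$
For $k=0$ the nullspace therefore contains a nowhere vanishing
$\alpha_0$, which we normalize by
\begin{equation}\label{eq:normalize}
\alpha_0(y,y)\,(\pi\imath)^{d/2}\,\Gamma(-\nu)e^{-\imath\pi\nu/2}=1.
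\end{equation}
For $k\geq1$, the operator $w\cdot\pa_w+k$ is inverted by
$f\mapsto\int_0^1\tau^{k-1}f(\tau w)\,d\tau$. All of this takes place on
a fixed ball in $w$, smoothly in $y'$. Suppose inductively that
$$
P\sum_{j<k}\alpha_jE_{\lambda_0+j}(\Phi)\equiv r_kE_{\lambda_0+k-1}(\Phi)
$$
with $r_k$ smooth; for $k=1$ this is \eqref{eq:transport}. Solving
$4\imath(w\cdot\pa_w+m_{\lambda_0+k})\alpha_k=-r_k|_{\Phi=0}$ gives the
same statement for $k+1$.

Now multiply every $\alpha_k$ by a cutoff equal to $1$ for
$|w|^2\leq2\ep$ and supported in $|w|^2<3\ep$. For $|\mu|<\ep$ this
changes nothing near $\Phi=0$. Take an asymptotic sum
$\alpha(y,y',\xi)\sim\sum_k\alpha_k\xi^{-\lambda_0-k-1}$, with the same
support in $w$ and vanishing for $\xi\leq1$, and define
\begin{equation}\label{eq:K}
Kb(\mu,y)=\int_Y\int_0^\infty e^{\imath\xi\Phi}\alpha(y,y',\xi)\,b(y')\,
d\xi\,dy',
\end{equation}
with $dy'$ the Riemannian density. The kernel is smooth where
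$\Phi\neq0$, in particular in $\mu>0$. The kernel of $PK$ is
$\mathcal C^N$ for every $N$, which proves (i).

{\em Proof of (ii).} Integrating first in $y'$,
$$
Kb=\int_0^\infty e^{\imath\mu\xi}B(y,\xi)\,d\xi,\qquad
B(y,\xi)=\int_Ye^{\imath\xi|w|^2}\alpha\,b\,dy'.
$$
The only critical point of $|w|^2$ is $y'=y$. By stationary phase, $B$ is
a classical symbol,
$$
B\sim\sum_kB_k(y)\xi^{-\nu-k-1},\qquad
B_0=(\pi\imath)^{d/2}\alpha_0(y,y)\,b.
$$
So $Kb$ agrees with $\sum_{k<N}B_kE_{\nu+k}(\mu)$ up to an error which is
as regular as we wish for large $N$. By \eqref{eq:E} and Borel's lemma,
$Kb=a(\mu+\imath0)^\nu+a^0$ with $a$ and $a^0$ smooth, and $a|_Y=b$ by
\eqref{eq:normalize}.

The smooth remainder in the last formula of \eqref{eq:E} is holomorphic
in $\lambda\notin\ZZ$. For $\re\lambda>0$ its value at $t=0$ is
$\int\xi^{-\lambda-1}\chi\,d\xi$. It follows that $Tb=a^0|_Y$ is the
value at $z=0$ of the meromorphic continuation of $\int B\,\xi^{-z}d\xi$
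from $\re z\gg0$. Thus the kernel of $T$ is
$\sum_{k<N}\alpha_k(y,y')\,Q_{\nu+k}(w)$, again up to an arbitrarily
regular error, where $Q_z$ is the continuation in $z$ of the tempered
distribution $E_{z-d/2}(|w|^2)$ on $\RR^d$. Taking the Fourier transform
of the Gaussian and substituting $\tau=1/\xi$,
$$
\widehat{Q_z}(\eta)=(\pi\imath)^{d/2}\int_0^\infty
e^{-\imath\tau|\eta|^2/4}\,\tau^{z-1}\chi(1/\tau)\,d\tau.
$$
Since $\chi(1/\tau)$ is a cutoff equal to $1$ near $\tau=0$, this
continues to all $z\notin\ZZ$ as a smooth function of $\eta$. Up to a
rapidly decreasing symbol, it equals
$$
(\pi\imath)^{d/2}\,\Gamma(z)e^{-\imath\pi z/2}\,(|\eta|^2/4)^{-z}
\qquad\text{for }|\eta|\geq1.
$$
As $w=y-y'+O(|y-y'|^2)$, the $k$th term is a classical
pseudodifferential operator of order $-2\nu-2k$. By
\eqref{eq:normalize}, the principal symbol of $T$ is
$4^\nu\Gamma(\nu)\Gamma(-\nu)^{-1}|\eta|^{-2\nu}$, as claimed.

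{\em Proof of (iii).} In $\mu<0$ we have $w\neq0$ on $\{\Phi=0\}$.
Identifying vectors and covectors by $h(0)$,
\begin{equation}\label{eq:dPhi}
d_y\Phi=2w+O(|w|^2),\qquad-d_{y'}\Phi=2w+O(|w|^2),
\end{equation}
so neither vanishes there. Hence \eqref{eq:K} is a Fourier integral
operator, acting on all distributions, with canonical relation
$$
\big\{(\mu,y,\xi,\eta;\,y',\eta'):\ \Phi=0,\ \xi>0,\
\eta=\xi\,d_y\Phi,\ \eta'=-\xi\,d_{y'}\Phi\big\}.
$$
By \eqref{eq:eikonal} this Lagrangian lies in $p=0$, which gives the wave
front set statement. It is consequently invariant under the Hamilton
flow of $p$, and this flow fixes $(y',\eta')$. The integral curves lie
over the rays of Lemma~\ref{lemma:cone}. As $w\to0$ along such a curve,
$y\to y'$. Since $\eta'$ is constant, \eqref{eq:dPhi} shows that
$\xi|w|$ stays bounded, that $\eta\to\eta'$, and that $\eta'$ points in
the direction of the ray. Thus $(y',\eta')$ is the limit of the
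bicharacteristic at $Y$, and every point of $T^*Y\setminus o$ occurs.

Setting $\mu=-\delta$ in \eqref{eq:K} therefore gives a Fourier integral
operator associated to the graph of the flow. There is one phase
variable, and the amplitude has order $d/2-\nu-1$ on the $2d$-dimensional
manifold $Y\times Y$, so the operator has order $-\nu-1/2$. It is
elliptic because $\alpha_0\neq0$ on $\{\Phi=0\}$.
\end{proof}

\section{The global scattering operator}\label{sec:FIO}
It remains to join the kernels at the two ends through a compact part of
$X_0$, where $P$ is an ordinary wave operator. From now on $\equiv$
denotes equality of operators modulo {\em smoothing} ones, i.e.\ those
with smooth kernels. Note that if $R$ is smoothing and $B$ is continuous
on smooth functions, then $BR$ is smoothing. We write $A^{-1}$ for a
parametrix of an elliptic operator $A$, and use the calculus of Fourier
integral operators associated to canonical graphs
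\cite[Section~25.3]{Hormander}.

Fix $\delta\in(0,\ep)$, and let $\Sigma_\pm$ be the level set
$\{\mu=-\delta\}$ in the collar of $Y_\pm$. We recall the geometric
optics solution of the Cauchy problem, due to Lax \cite{Lax}; see
\cite[Section~5.1]{Duistermaat} or \cite[Chapter~VIII]{Taylor}. There are
half-wave operators $W^\pm:\cD'(\Sigma_+)\to\cD'(X_0)$, preserving
smoothness, such that
$$
PW^\pm\equiv0,\qquad W^\pm|_{\Sigma_+}\equiv\Id,\qquad
\WF(W^\pm f)\subset C^\pm.
$$
The restriction $U^\pm=W^\pm|_{\Sigma_-}$ is an elliptic classical
Fourier integral operator of order $0$, associated to the flow in $C^\pm$
from $\Sigma_+$ to $\Sigma_-$. Moreover, half-waves are determined by
their restrictions. Namely, suppose that $u$ is a distribution on the
part $-\ep<\mu<0$ of either collar, that $Pu$ is smooth, and that
$\WF(u)$ lies in one of $C^\pm$. If the restriction of $u$ to
$\{\mu=-\delta\}$ is smooth, then $u$ is smooth.

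\begin{thm}\label{thm:FIO}
$\St(\sigma)\equiv F$, where $F$ has the form \eqref{eq:antidiag} and
$F^\pm$ are elliptic classical Fourier integral operators of order $0$
associated to $\kappa^\pm$.
\end{thm}

\begin{proof}
Consider first the half $C^+$. It has $\xi>0$ near $Y_+$ and $\xi<0$ near
$Y_-$, so we use the operators $K^+_{Y_+}$ and $K^-_{Y_-}$ of
Proposition~\ref{prop:K}. Let $A_+$ and $A_-$ be their restrictions to
$\Sigma_+$ and $\Sigma_-$, and put
$$
F^+=A_-^{-1}U^+A_+.
$$
As $A_+$ and $A_-$ have the same order, $F^+$ is an elliptic Fourier
integral operator of order $0$. Its canonical transformation is the
composite of the three flows, which is $\kappa^+$.

In the part $\mu<0$ of the collar of $Y_+$, resp.\ $Y_-$, we have
\begin{equation}\label{eq:match}
K^+_{Y_+}\equiv W^+A_+,\qquad\text{resp.}\qquad
W^+A_+\equiv K^-_{Y_-}F^+.
\end{equation}
Indeed, applied to any distribution, the two sides give half-waves in
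$C^+$ whose restrictions to $\Sigma_+$, resp.\ $\Sigma_-$, agree modulo
$\CI$. So their difference maps distributions to smooth functions, and is
smoothing.

Let $\chi_\pm$ be supported in the collar of $Y_\pm$ and equal to $1$
near $Y_\pm$. Let $\chi_0\in\CI_c(X_0)$ equal $1-\chi_+-\chi_-$ on $X_0$.
Define
$$
J^+=\chi_+K^+_{Y_+}+\chi_0W^+A_++\chi_-K^-_{Y_-}F^+:\ \CI(Y_+)\to\cA.
$$
Then $PJ^+$ is smoothing, by Proposition~\ref{prop:K}(i),
\eqref{eq:match}, and the smoothness of the kernels in $\mu>0$. By
Proposition~\ref{prop:K}(ii), the pair $(a^+,a^-)$ for $J^+b^+$ is
$(b^+,0)$ at $Y_+$ and $(0,F^+b^+)$ at $Y_-$. Starting with $C^-$ gives
$F^-$ and $J^-$ in the same way, with the two entries exchanged.

For $b=(b^+,b^-)$ let $Jb=J^+b^++J^-b^-$. By \eqref{eq:G}, the global
solution with data $b$ is
\begin{equation}\label{eq:exact}
u=Jb-G(PJb).
\end{equation}
As $PJ$ is smoothing, Proposition~\ref{prop:wellposed} shows that the
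boundary values of all the coefficients of the last term are smoothing
operators applied to $b$. Reading off $(a^+,a^-)$ at $Y_-$ gives
$\St(\sigma)\equiv F$.
\end{proof}

The same formula identifies the principal symbol. At either $Y$, put
$$
N_Y=\begin{bmatrix}e^{-\pi\sigma}&e^{\pi\sigma}\\T^+_Y&T^-_Y\end{bmatrix},
\qquad
\hat N_Y=\big(\Id\oplus c_\sigma^{-1}(\Delta'_Y)^{\nu}\big)N_Y.
$$
By Seeley's theorem \cite{Seeley}, $(\Delta_Y')^\nu$ is a classical
pseudodifferential operator with principal symbol $|\eta|^{2\nu}$. So, by
Proposition~\ref{prop:K}(ii), $\hat N_Y$ is elliptic of order $0$ with
principal symbol $M$. For the solution \eqref{eq:exact}, the pair
$(a^<,a^0)$ is $N_{Y_+}b$ at $Y_+$ and $N_{Y_-}Fb$ at $Y_-$, up to
smoothing operators applied to $b$. By definition $\Sz(\sigma)$ maps the
first pair to the second. Since it is continuous on $\CI$, we obtain
$\Szh(\sigma)\hat N_{Y_+}\equiv\hat N_{Y_-}F$. Composing on the right
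with a parametrix, and using this continuity once more,
$$
\Szh(\sigma)\equiv\hat N_{Y_-}\,F\,\hat N_{Y_+}^{-1}.
$$
This proves the last assertion of Theorem~\ref{thm:main}:

\begin{cor}\label{cor:symbol}
$\Szh(\sigma)$ is an elliptic Fourier integral operator of order $0$
associated to the null-geodesic flow, and
$\St(\sigma)-M^{-1}\Szh(\sigma)M$ is such an operator of order $-1$,
without the ellipticity. Thus $\St(\sigma)$ and $M^{-1}\Szh(\sigma)M$
have the same principal symbol.
\end{cor}

\begin{rem}
Taking $b^-=0$ in \eqref{eq:exact} also gives
$\cS_{X_+}(\sigma)\equiv T^+_{Y_+}$ and
$\cS_{X_-}(-\sigma)\equiv(T^-_{Y_-})^{-1}$. So, for the metrics and the
values of $\sigma$ considered here, the two theorems of
\cite{JSB,Vasy:dS} quoted in the introduction are consequences of the
construction.
\end{rem}

\begin{rem}\label{rem:constant}
Omitting $c_\sigma^{\pm1}$ from \eqref{eq:renorm} conjugates
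$\Szh(\sigma)$ by $\Id\oplus c_\sigma$, which multiplies its off-diagonal
entries by $c_\sigma^{\mp1}$. Up to a common non-zero factor, the
off-diagonal entries of $MFM^{-1}$ are
$$
e^{-2\pi\sigma}F^--e^{2\pi\sigma}F^+\qquad\text{and}\qquad F^+-F^-.
$$
If $2\sigma\notin\imath\ZZ$, then $F^\pm$ are linear combinations of
these two operators, so they cannot both have order $-1$. For such
$\sigma$, the statement about principal symbols fails without the
constant whenever $c_\sigma\neq1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BVW}
D.~Baskin, A.~Vasy and J.~Wunsch.
Asymptotics of radiation fields in asymptotically Minkowski space.
{\em Amer. J. Math.} 137 (2015), 1293--1364. arXiv:1212.5141.

\bibitem{BM}
J.~Bros and U.~Moschella.
Two-point functions and quantum fields in de Sitter universe.
{\em Rev. Math. Phys.} 8 (1996), 327--391.

\bibitem{Duistermaat}
J.~J. Duistermaat.
{\em Fourier integral operators}. Birkh\"auser, 1996.

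\bibitem{Haber}
N.~Haber.
A normal form around a Lagrangian submanifold of radial points.
arXiv:1210.1275.

\bibitem{Hadamard}
J.~Hadamard.
{\em Lectures on Cauchy's problem in linear partial differential
equations}. Yale University Press, 1923.

\bibitem{Hormander}
L.~H\"ormander.
{\em The analysis of linear partial differential operators IV}.
Springer, 1985.

\bibitem{JSB}
M.~S. Joshi and A.~S\'a Barreto.
Inverse scattering on asymptotically hyperbolic manifolds.
{\em Acta Math.} 184 (2000), 41--86.

\bibitem{Lax}
P.~D. Lax.
Asymptotic solutions of oscillatory initial value problems.
{\em Duke Math. J.} 24 (1957), 627--646.

\bibitem{MM}
R.~Mazzeo and R.~B. Melrose.
Meromorphic extension of the resolvent on complete spaces with
asymptotically constant negative curvature.
{\em J. Funct. Anal.} 75 (1987), 260--310.

\bibitem{MZ}
R.~B. Melrose and M.~Zworski.
Scattering metrics and geodesic flow at infinity.
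{\em Invent. Math.} 124 (1996), 389--436.

\bibitem{Seeley}
R.~T. Seeley.
Complex powers of an elliptic operator.
{\em Proc. Sympos. Pure Math.} 10 (1967), 288--307.

\bibitem{Taylor}
M.~E. Taylor.
{\em Pseudodifferential operators}. Princeton University Press, 1981.

\bibitem{Vasy:dS}
A.~Vasy.
The wave equation on asymptotically de Sitter-like spaces.
{\em Adv. Math.} 223 (2010), 49--97.

\bibitem{Vasy:Kerr}
A.~Vasy.
Microlocal analysis of asymptotically hyperbolic and Kerr-de Sitter
spaces (with an appendix by S.~Dyatlov).
{\em Invent. Math.} 194 (2013), 381--513.

\bibitem{Vasy:Linked}
A.~Vasy.
Resolvents, Poisson operators and scattering matrices on asymptotically
hyperbolic and de Sitter spaces.
{\em J. Spectr. Theory} 4 (2014), 643--673. arXiv:1303.5653.

\bibitem{VW}
A.~Vasy and M.~Wrochna.
Quantum fields from global propagators on asymptotically Minkowski and
extended de Sitter spacetimes.
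{\em Ann. Henri Poincar\'e} 19 (2018), 1529--1586.

\bibitem{Whitney}
H.~Whitney.
Differentiable even functions.
{\em Duke Math. J.} 10 (1943), 159--160.

\end{thebibliography}

\end{document}
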